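\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bD}{{\mathbb{D}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bS}{{\mathbb{S}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\cB}{\ol{\bB}}
\newcommand{\Hinf}{H^\infty}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
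\newcommand{\re}{\operatorname{Re}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}

\begin{document}
\title{Disconnected irreducible varieties in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety for the Drury-Arveson space is a common zero set of multipliers.
Davidson, Ramsey and Shalit asked whether an irreducible variety must be connected.
We show that the answer is negative in the ball of $\bC^2$.
There are smooth curves with any finite or countable number of components, each of which is
a set of uniqueness on the curve for the bounded holomorphic functions on the ball, although the
whole curve is the zero set of a multiplier.
More generally, every countable preorder occurs as the relation of forced vanishing
between the components of a variety.
We also show that being a variety cannot be tested locally, even on the closed ball.
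Finally, we determine how far the joint spectrum of the coordinate functions in the
multiplier algebra of a variety can extend beyond the closure of the variety.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

This paper is about the zero sets which parametrize the multiplier algebras of complete
Nevanlinna-Pick kernels. They are analytic subsets of a ball, but they are defined by
a global condition. We want to know how much of the classical local theory applies to them.

Let $\bB_d$ be the unit ball of $\bC^d$, or of $\ell^2$ if $d=\infty$.
The Drury-Arveson space $H^2_d$ is the Hilbert function space on $\bB_d$ with kernel
\[ k(z,w) = \frac1{1-\ip{z,w}} .\]
We write $\M_d$ for its multiplier algebra and $\|\cdot\|_M$ for the multiplier norm.
Following \cite{DRS}, a \textit{variety} is the common zero set of a family of multipliers.
Families of functions in $H^2_d$ give the same sets \cite[Proposition 2.1]{DRS}.
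If $V$ is a variety, then $J_V$ denotes the ideal of multipliers which vanish on $V$,
and $\M_V$ denotes the multiplier algebra of the restriction of $k$ to $V$.
By a theorem of Agler and McCarthy \cite{AM}, the algebras $\M_V$ account for all
multiplier algebras of separable irreducible complete Nevanlinna-Pick spaces.

Applying a character of $\M_V$ to the coordinate functions gives a continuous map $\pi$ from
the character space $M(\M_V)$ to the closed ball. We will use the following facts
\cite[Propositions 2.6 and 3.2]{DRS}.

\begin{thm}[Davidson-Ramsey-Shalit] \label{T:DRS}
Let $V$ be a variety in $\bB_d$, where $d<\infty$. Then
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item restriction to $V$ induces an isometric isomorphism of $\M_d/J_V$ onto $\M_V$, and
\item $\pi(M(\M_V)) \cap \bB_d = V$.
\end{enumerate}
\end{thm}

The main result of \cite{DRS} on algebraic isomorphisms is proved for varieties which are the union
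of a discrete variety and finitely many irreducible ones.
Here $V$ is called \textit{irreducible} if, for every regular point $\lambda \in V$,
the multipliers which vanish on a small neighbourhood of $\lambda$ in $V$ have exactly $V$ as
their common zero set. An analytic set which is irreducible in the classical sense is connected.
In \cite[Remarks 2.3]{DRS}, the authors ask whether this remains true for their varieties.
They also ask whether varieties admit a local definition.

There is some evidence for a positive answer to the first question.
The irreducible varieties in the disc are the points and the disc itself.
By the theorem of Henkin and Skoda (see \cite[Chapter 17]{Rudin}), each component of the zero set of a bounded
holomorphic function on the ball is the zero set of a function in the Nevanlinna class.
Berndtsson \cite{Berndtsson} showed that a curve of finite area in $\bB_2$ is even the
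zero set of a bounded function.

On the other hand, it is easy to make one part of a zero set determine another.
There is a non-zero holomorphic function $\phi$ on $\bD$ with $|\phi(z)| \le (1-|z|^2)^{-1/2}$ whose
zeros violate the Blaschke condition \cite{Horowitz}. Then $z_2\phi(z_1)$ is bounded on $\bB_2$,
and a bounded function which vanishes on the discs $\{\phi(z_1)=0\}$ must vanish on $\{z_2=0\}$.
However, this works because the discs intersect, and it only works in one direction.
A disconnected irreducible variety requires disjoint pieces, each of which determines all of the others.

We construct such varieties in $\bB_2$ in Section~\ref{S:irreducible}.
They are smooth curves, and the number of components can be prescribed (Corollary~\ref{C:irreducible}).
In fact, the relation ``every multiplier which vanishes on $V_i$ also vanishes on $V_j$'' between
the components of a smooth variety can be any reflexive and transitive relation
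(Theorem~\ref{T:main}). It follows that a smooth variety with two components need not decompose into
irreducible varieties, and that $\M_2$ has a chain of weak-$*$ closed prime ideals
which is order isomorphic to $\bR$.

The proof is a Baire category argument based on two ways of adding zeros to a multiplier at almost no cost in norm.
In Section~\ref{S:shadow}, we add a curve which misses a given curve, but follows it so closely near the sphere
that bounded functions vanishing on the new curve are small on the old one.
This uses sums of peak functions at separated boundary points, a device familiar from the work of
Hakim and Sibony \cite{HS} and L{\o}w \cite{Low}.
In Section~\ref{S:chains}, we join components by chains of small affine discs.

The second question is considered in Section~\ref{S:local}.
The local condition suggested in \cite{DRS} involves only points of the open ball, and
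so it is satisfied by a non-Blaschke sequence in the disc.
We show that imposing a local condition at the boundary points as well does not help.
There is a sequence converging to one point of the sphere such that the smallest variety containing it
consists of the sequence and a distant disc (Theorem~\ref{T:sequence}).

Section~\ref{S:characters} deals with the set $\pi(M(\M_V))$, which always contains $\ol V$.
The two sets are equal if $\ol V$ is the common zero set in the closed ball of a family of
norm limits of polynomials \cite[Section 2]{DHS}; see also \cite[Corollary 5.4]{KMS}.
Connections with joint spectra of row contractions are studied in \cite{CT}.
When $d=\infty$, Davidson, Hartz and Shalit \cite[Example 2.4]{DHS} found characters over points of
$\bB_\infty \setminus V$ by taking cluster points of evaluations whose base points tend to the sphere in norm.
We use such cluster points to show that $\pi(M(\M_V))$ can be larger than $\ol V$ when $d=2$.
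Theorem~\ref{T:spectrum} describes all possible pairs of traces of these two sets on the sphere.

\section{Zero sets and transversality} \label{S:prelim}

From now on, $\bB = \bB_2$ and $\bS = \partial\bB_2$.
A variety in $\bB_2$ is also a variety in $\bB_d$ for $2 \le d \le \infty$, with the same multiplier algebra.
So our examples exist in all of these balls.

Let $\cO(\bB)$ be the Fr\'echet space of holomorphic functions on $\bB$, let $\Hinf$ be the
space of bounded ones, and let $\cO(\cB)$ be the set of functions holomorphic near $\cB$.
The zero set of $f$ in $\bB$ is denoted by $Z(f)$.
For $f \in \cO(\cB)$, the zero set in $\cB$ is denoted by $Z^+(f)$.
We put $z^\perp = (-\bar z_2, \bar z_1)$, so that $\ip{z,z^\perp}=0$ and $|z^\perp| = |z|$. Note also that
\begin{equation} \label{E:distance}
 |z-\zeta|^2 \le 2\,|1-\ip{z,\zeta}| \qfor z \in \cB,\ \zeta \in \bS .
\end{equation}

The multiplier norm dominates the supremum norm, and closed balls in $\M_2$ are closed under pointwise convergence.
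We will often use Hurwitz's theorem in the following form: if $f_k \to f \not\equiv 0$ in $\cO(\bB)$,
then every open set which meets $Z(f)$ also meets $Z(f_k)$ for large $k$.
One crude estimate of the multiplier norm will be enough for us.

\begin{lem} \label{L:norm}
Let $0<\delta\le1$, and let $f$ be holomorphic near $(1+\delta)\cB$. Then
\[ \|f\|_M \le \frac2\delta \sup_{|z| \le 1+\delta} |f(z)| .\]
\end{lem}

\begin{proof}
Let $f = \sum_n P_n$ be the homogeneous expansion. In symmetric Fock space, the product of two
homogeneous polynomials is the symmetrization of their tensor product. Since different degrees are orthogonal,
this gives $\|P_n\|_M \le \|P_n\|_{H^2_2}$. Comparing the norms of monomials shows that
$\|P_n\|_{H^2_2} = \sqrt{n+1}\,\|P_n\|_2$, where $\|\cdot\|_2$ refers to normalized surface measure on $\bS$.
With $R=1+\delta$, we obtain
\[
 \|f\|_M \le \Big( \sum_n (n+1) R^{-2n} \Big)^{1/2} \Big( \sum_n R^{2n} \|P_n\|_2^2 \Big)^{1/2}
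 \le \frac{\sup_{|z| \le R} |f(z)|}{1-R^{-2}} .
\]
Finally, $1-R^{-2} \ge \delta/2$.
\end{proof}

\begin{defn}
A function $q \in \cO(\cB)$ is \textit{transversal} if $dq$ does not vanish on $Z(q)$, and
$dq(\zeta)\zeta^\perp \ne 0$ for all $\zeta \in Z^+(q) \cap \bS$.
\end{defn}

The second condition says that the curve $\{q=0\}$ is smooth at $\zeta$ and meets $\bS$ transversally there.
So for a transversal function, $Z^+(q)$ is a compact bordered Riemann surface, possibly empty or disconnected,
with interior $Z(q)$ and real analytic boundary $Z^+(q)\cap\bS$.
It has finitely many components. By the maximum principle, each of them meets $\bS$.

\begin{lem} \label{L:transversal}
Every $f \in \cO(\cB)$ is a limit of transversal functions in the multiplier norm.
\end{lem}

\begin{proof}
By Sard's theorem, $f$ has regular values $\ep$ arbitrarily close to $0$.
For such $\ep$, there are real numbers $t$ arbitrarily close to $1$ such that $t^2$ is a regular value
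of $|z|^2$ on the smooth curve $\{f=\ep\}$. Then $f(tz)-\ep$ is transversal.
It is close to $f$ by Lemma~\ref{L:norm}.
\end{proof}

To measure how strongly a set $X \subset \bB$ forces functions to vanish elsewhere, define
\[
 \sigma_X(z) = \sup \{ |g(z)| : g \in \Hinf,\ \|g\|_\infty \le 1,\ g|_X = 0 \} \qfor z \in \bB .
\]
The supremum is attained by Montel's theorem. Enlarging $X$ can only decrease $\sigma_X$.

\begin{lem} \label{L:usc}
If $f_k \to f \not\equiv 0$ in $\cO(\bB)$ and $x_k \to x \in \bB$, then
\[ \limsup_{k\to\infty} \sigma_{Z(f_k)}(x_k) \le \sigma_{Z(f)}(x) .\]
In particular, if $\sigma_{Z(f)} < \eta$ on a compact set $K \subset \bB$, then the same is true
for all functions in a neighbourhood of $f$.
\end{lem}

\begin{proof}
Let $g_k$ be extremal for $\sigma_{Z(f_k)}(x_k)$. Pass to a subsequence which realizes the upper limit
and along which $g_k$ converges to some $g$ in $\cO(\bB)$.
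Hurwitz's theorem shows that $g$ vanishes on $Z(f)$. Hence $\lim |g_k(x_k)| = |g(x)| \le \sigma_{Z(f)}(x)$.
\end{proof}

\section{Shadowing a curve} \label{S:shadow}

At distance $\delta$ from the sphere, the ball has width about $\sqrt\delta$ in the complex tangential direction.
So two curves at this depth are pseudohyperbolically close as soon as they are separated in that
direction by a small multiple of $\sqrt\delta$.
The model to keep in mind is the disc $\{z_1=0\}$ and the annulus $\{ n \sqrt N z_1 z_2^N = 1\}$,
where $N$ is much larger than $n$. Here is the corresponding construction for any transversal curve.

\begin{prop} \label{P:shadow}
Let $q$ be transversal, and let $\Gamma = Z^+(q) \cap \bS$.
Then there is a sequence $(f_n)$ in $\cO(\cB)$ such that
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $f_n = 0$ on $Z^+(q)$, and $f_n \to 0$ uniformly on compact subsets of $\cB \setminus \Gamma$,
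\item $\| q^3 (1-f_n)^3 - q^3 \|_M \to 0$, and
\item $\sigma_{Z(1-f_n)} \to 0$ uniformly on compact subsets of $Z(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Z(q)$ is not empty. Let $W_1,\dots,W_s$ be its components.
Choose a boundary point of $W_l$, parametrize $\Gamma$ real analytically near this point, and complexify.
This gives a holomorphic embedding $\psi_l$ of a disc about $0$ into $\{q=0\}$ which maps real numbers into $\bS$.
The number $\ip{\psi_l'(0),\psi_l(0)}$ is purely imaginary, and it is non-zero by transversality.
Reversing the parameter if necessary, it equals $i\kappa$ with $\kappa>0$.
Then the derivative of $|\psi_l|^2$ at $0$ in the imaginary direction is $-2\kappa$. Also, for real $t$ and $t'$,
\[ \ip{\psi_l(t),\psi_l(t')} - 1 = \int_{t'}^t \ip{\psi_l'(x),\psi_l(t')} \,dx .\]
So after rescaling the parameter, we may assume that $\psi_l$ is defined near $\{|\omega| \le 4\}$,
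that it maps the upper half of this disc into $W_l$, and that there is a constant $c>0$ such that on this disc
\begin{align}
 1 - |\psi_l(\omega)|^2 &\ge c \im \omega &&\text{if } \im\omega \ge 0, \label{E:depth}\\
 |1 - \ip{\psi_l(t),\psi_l(t')}| &\ge c\, |t-t'| &&\text{if } t,t' \in \bR, \label{E:separation}\\
 |dq(a) a^\perp| &\ge c &&\text{if } a = \psi_l(\omega). \label{E:derivative}
\end{align}
The arcs $\gamma_l = \psi_l([-1,1])$ are pairwise disjoint.

Let $L \ge 2$ be a constant to be fixed below, and let $\delta>0$ be small.
For the integers $m$ with $|m| L \delta \le 1$, put $t_m = mL\delta$ and $\zeta_{l,m} = \psi_l(t_m)$. Define
\[
 \chi_l(z) = \sum_m \Big( \frac{\delta}{1 + 2\delta - \ip{z,\zeta_{l,m}}} \Big)^4, \qquad
 \chi = \sum_{l=1}^s \chi_l \qand \phi = \delta^{-1/2} q \chi .
\]
We will show that $f_n = n \phi$, with $\delta = n^{-8}$ and $n$ large, has the required properties.
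In what follows, $C$ denotes various constants which do not depend on $\delta$, $n$ or $L$.

Each $\chi_l$ has at most $C/\delta$ terms. By \eqref{E:distance},
\begin{equation} \label{E:far}
 |\chi_l(z)| \le C \delta^3 \dist(z,\gamma_l)^{-8} \qfor z \in \cB \setminus \gamma_l .
\end{equation}
Since $n\delta^{5/2} \to 0$ and $q$ divides $f_n$, this proves (1).

Next, let $z = (1+\delta) z'$ with $z' \in \cB$, and write $D_{l,m} = |1+2\delta - \ip{z,\zeta_{l,m}}|$.
As $\re(1-\ip{z',\zeta_{l,m}}) \ge 0$, we have
\[
 D_{l,m} = \big| \delta + (1+\delta)(1 - \ip{z',\zeta_{l,m}}) \big|
 \ge \max \big\{ \delta,\ |1 - \ip{z',\zeta_{l,m}}| \big\} .
\]
Because $q(\zeta_{l,m})=0$, it follows from \eqref{E:distance} that
\[ |q(z)|^2 \le C |z - \zeta_{l,m}|^2 \le C D_{l,m} \quad\text{for all } l \text{ and } m. \]
For fixed $l$, let $m_0$ minimize $|1-\ip{z',\zeta_{l,m}}|$.
The function $|1-\ip{x,y}|^{1/2}$ satisfies the triangle inequality on $\cB$ \cite[Proposition 5.1.2]{Rudin}.
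So by \eqref{E:separation},
\[ 4 D_{l,m} \ge |1 - \ip{\zeta_{l,m},\zeta_{l,m_0}}| \ge c L \delta\, |m-m_0| .\]
Therefore $\sum_{l,m} (\delta/D_{l,m})^2 \le C$. We conclude that on $(1+\delta)\cB$,
\begin{equation} \label{E:upper}
\begin{split}
 |\phi| &\le C \sum_{l,m} (\delta/D_{l,m})^{7/2} \le C , \\
 |q^3 \phi| &\le C \delta^{3/2} \sum_{l,m} (\delta/D_{l,m})^{2} \le C \delta^{3/2} .
\end{split}
\end{equation}
Hence $|q^3(1-f_n)^3 - q^3| \le C n^3 \delta^{3/2}$ on this ball.
By Lemma~\ref{L:norm}, the norm in (2) is at most $C n^3 \delta^{1/2} = C/n$.

We turn to (3). Consider a point
\[ a = \psi_l(t + i\delta) \quad\text{where}\quad |t - t_m| \le \delta .\]
Then $|a - \zeta_{l,m}| \le C_1 \delta$, where $C_1$ depends only on the maps $\psi_l$.
So the $m$th term of $\chi_l(a)$ has modulus at least $(2+C_1)^{-4}$.
If $m' \ne m$ and $L \ge 2C_1/c$, then \eqref{E:separation} gives
\[
 |1 + 2\delta - \ip{a,\zeta_{l,m'}}| \ge |1 - \ip{\zeta_{l,m},\zeta_{l,m'}}| - C_1 \delta
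 \ge \tfrac12 c L \delta\, |m-m'| .
\]
The other arcs are controlled by \eqref{E:far}. Thus for small $\delta$,
\[ |\chi(a)| \ge (2+C_1)^{-4} - C L^{-4} - C \delta^3 .\]
Now fix $L$ so large that $|\chi(a)| \ge \frac12 (2+C_1)^{-4}$ for all small $\delta$.

The map $z(\lambda) = a + \lambda (1-|a|^2)^{1/2} a^\perp/|a|$ sends $\bD$ into $\bB$.
Put $\Phi(\lambda) = \phi(z(\lambda))$. Then $\Phi(0)=0$, and $|\Phi| \le C$ by \eqref{E:upper}.
By \eqref{E:depth} and \eqref{E:derivative},
\[
 |\Phi'(0)| = \delta^{-1/2} (1-|a|^2)^{1/2}\, |a|^{-1}\, |dq(a)a^\perp|\, |\chi(a)| \ge c_1 ,
\]
where $c_1>0$ does not depend on $a$ or $\delta$. On the circle $|\lambda| = 2/(c_1 n)$, we therefore have
\[ |\Phi(\lambda) - \Phi'(0)\lambda| \le C |\lambda|^2 < \frac1n \le \Big| \Phi'(0) \lambda - \frac1n \Big| \]
once $n$ is large. By Rouch\'e's theorem, there is a point $\lambda_0$ inside this circle with
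$\Phi(\lambda_0) = 1/n$. In other words, $z(\lambda_0) \in Z(1-f_n)$.
The Schwarz lemma, applied to the functions $g(z(\lambda))$, yields
\begin{equation} \label{E:small}
 \sigma_{Z(1-f_n)}(a) \le |\lambda_0| \le \frac2{c_1 n} .
\end{equation}

Suppose that $g_n$ lies in the unit ball of $\Hinf$ and vanishes on $Z(1-f_n)$.
Let $H = \{ \omega : |\omega| < 3,\ \im\omega>0 \}$ and $G_n(\omega) = g_n(\psi_l(\omega + i n^{-8}))$.
This function is holomorphic near $\ol H$ and bounded by $1$.
By \eqref{E:small}, it is bounded by $2/(c_1n)$ on the union of the intervals $[t_m-\delta, t_m+\delta]$.
This union lies in $[-2,2]$ and has length at least $2/L$.
For fixed $\omega \in H$, harmonic measure for $H$ at $\omega$ has a density which is bounded below on $[-2,2]$.
Hence the two constants theorem shows that $G_n(\omega) \to 0$.
Consequently, every cluster point of $(g_n)$ in $\cO(\bB)$ vanishes on $\psi_l(H)$, and therefore on $W_l$.
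This holds for every $l$, so (3) follows from Montel's theorem.
\end{proof}

\section{Chains of discs} \label{S:chains}

We have no information about the components of $Z(1-f_n)$. In this section, we show that
components can always be joined afterwards, and that the connections survive small perturbations.

Call $f \in \cO(\bB)$ \textit{reduced} if the common zeros of $f$ and $df$ form a discrete set.
For $0<r<1$, call $f$ \textit{$r$-connected} if any two points of $Z(f) \cap r\cB$ lie in the same
connected component of $Z(f)$. The local part of the next lemma is a version of the
connectedness of the Milnor fibre of a reduced plane curve \cite{Milnor}. We include a direct proof.

\begin{lem} \label{L:stable}
Suppose that $f$ is reduced and $Z(f)$ is connected. Let $0<r<1$.
Then all functions in some neighbourhood of $f$ in $\cO(\bB)$ are $r$-connected.
\end{lem}

\begin{proof}
We claim that each $x \in Z(f)$ has an open neighbourhood $U_x$ such that $Z(g) \cap U_x$ is connected for all $g$ near $f$.
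Choose affine coordinates $(s,w)$ centred at $x$ and a bidisc $U_x = \Delta_1 \times \Delta_2$, relatively compact in $\bB$,
such that $f$ has no zeros on $\ol{\Delta}_1 \times \partial\Delta_2$ and $0$ is the only zero of $f(0,\cdot)$ in $\Delta_2$.
If the claim fails for this $U_x$, then there are functions $g_k \to f$ such that $Z(g_k) \cap U_x$ splits into two
disjoint, non-empty, relatively open sets. We may assume that $g_k$ has no zeros on $\ol{\Delta}_1 \times \partial\Delta_2$.

Let $A_k(s,\cdot)$ and $B_k(s,\cdot)$ be the monic polynomials whose roots are the zeros of $g_k(s,\cdot)$
in these two sets, counted with multiplicity. By the argument principle, their degrees are locally constant in $s$,
hence constant and positive, and their coefficients are holomorphic on $\Delta_1$.
The degrees and the coefficients are uniformly bounded. Passing to a subsequence, $A_k$ and $B_k$ converge to
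monic polynomials $A$ and $B$ of positive degree. The roots of $AB(s,\cdot)$ are the zeros of $f(s,\cdot)$ in $\Delta_2$,
with multiplicity.

The resultant of $A_k$ and $B_k$ has no zeros in $\Delta_1$, while the resultant of $A$ and $B$ vanishes at $0$.
By Hurwitz's theorem, the latter vanishes identically. So $f(s,\cdot)$ has a multiple zero for every $s$.
The analytic set $\{ f = \partial_w f = 0 \} \cap U_x$ thus projects onto $\Delta_1$ with finite fibres, and so it contains
the graph of a holomorphic function $\theta$ on some disc. Differentiating $f(s,\theta(s))=0$ shows that $df$ vanishes on this graph.
This is impossible since $f$ is reduced, and the claim follows.

Say that $U_x$ and $U_y$ are adjacent if $U_x \cap U_y$ meets $Z(f)$.
As $Z(f)$ is connected, any two of these sets are linked by a finite chain of adjacent ones.
Hence there is a finite collection of them which covers $Z(f) \cap r\cB$ and is connected under adjacency.
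Let $U$ be its union. If $g$ is near $f$, then $Z(g) \cap r\cB \subset U$, and $Z(g)$ meets $U_x \cap U_y$
for each adjacent pair in the collection. By the claim, $Z(g) \cap U$ is connected.
\end{proof}

\begin{prop} \label{P:chain}
Let $q$ be transversal. Let $\Omega$ be a connected, relatively open subset of $\bS$ which contains $Z^+(q) \cap \bS$,
and let $A \subset \Omega$ be finite and non-empty.
Then there are a compact set $\gamma \subset \Omega$ and functions $b_\rho \in \cO(\cB)$, defined for all $\rho<1$
sufficiently close to $1$, such that
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $\|b_\rho\|_M \le 1$,
\item $b_\rho \to 1$ uniformly on compact subsets of $\cB \setminus \gamma$ as $\rho \to 1$, and
\item $q b_\rho$ is reduced, and $Z(q b_\rho)$ is a connected set containing $\rho A$.
\end{enumerate}
\end{prop}

\begin{proof}
Enlarge $A$ so that it contains a boundary point of each component of $Z(q)$.
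Consider the vector fields $\xi \mapsto \xi^\perp$ and $\xi \mapsto i\xi^\perp$ on $\bS$.
Their bracket is $\pm 2i\xi$, so together with their bracket they span every tangent space.
By Chow's theorem \cite{Chow}, this implies that any two points of the connected manifold $\Omega$ can be joined
by a finite concatenation of arcs of integral curves of the two fields.
Join one point of $A$ to all of the others in this way, and let $\gamma$ be the union of $A$ and these paths.

The integral curves have the form $\xi(t) = (\cos t)\, \xi + (\sin t)\, \lambda \xi^\perp$ with $\lambda \in \{1,i\}$.
In particular, $\ip{\xi(t),\xi(t')} = \cos(t-t')$.
Subdivide the arcs into pieces of length at most $\sqrt{1-\rho}$.
This can be done so that the set $T$, consisting of $A$ and all endpoints of pieces, has at most $C(1-\rho)^{-1/2}$ elements. Define
\[
 b_\rho = \prod_{\xi \in T} \beta_\xi \quad\text{where}\quad \beta_\xi(z) = \frac{\rho - \ip{z,\xi}}{1 - \rho\ip{z,\xi}} .
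\]
The function $\ip{z,\xi}$ is a contractive multiplier, so (1) follows from von Neumann's inequality.
For $|u| \le 1$ we have $|1-u| \le 2|1-\rho u|$. Together with \eqref{E:distance}, this gives
\[
 |1 - \beta_\xi(z)| = (1-\rho) \frac{|1 + \ip{z,\xi}|}{|1 - \rho\ip{z,\xi}|} \le \frac{8(1-\rho)}{|z-\xi|^2} .
\]
Hence $|1 - b_\rho(z)| \le 8C \sqrt{1-\rho}\, \dist(z,\gamma)^{-2}$ on $\cB \setminus \gamma$, which proves (2).

The zero set of $\beta_\xi$ is the affine disc $L_\xi = \{ z \in \bB : \ip{z,\xi} = \rho \}$, with centre $\rho\xi$.
Let $\xi$ and $\xi'$ be the endpoints of a piece of length $\theta$. The point
\[ z = \frac{\rho\, (\xi + \xi')}{1 + \cos\theta} \]
satisfies $\ip{z,\xi} = \ip{z,\xi'} = \rho$ and $|z| = \rho/\cos(\theta/2)$.
As $\cos(\theta/2) \ge 1 - \theta^2/8 > \rho$, it belongs to $L_\xi \cap L_{\xi'}$. So $Z(b_\rho)$ is connected.

Let $\xi \in A$ be a boundary point of a component $W$ of $Z(q)$.
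By transversality, the curve $\{q=0\}$ is given near $\xi$ by $u\xi + w(u)\xi^\perp$, where $w$ is holomorphic and $w(1)=0$.
The point with $u=\rho$ has squared norm $\rho^2 + O((1-\rho)^2)$.
So for $\rho$ close to $1$, it lies in $W \cap L_\xi$. Therefore $Z(qb_\rho)$ is connected.

Finally, if $\rho$ is close to $1$, then every component of $Z(q)$ meets $\rho\bB$, and so none of them is a disc $L_\xi$.
Thus $Z(q)$ and the discs $L_\xi$ have discrete pairwise intersections.
Each factor of $qb_\rho$ has non-zero differential on its own zero set. Hence $qb_\rho$ is reduced.
\end{proof}

\section{Irreducible varieties} \label{S:irreducible}

We can now prove the main result. A \textit{preorder} on a set $I$ is a reflexive and transitive relation $\preceq$.
A subset $D$ of $I$ is \textit{hereditary} if $i \in D$ and $j \preceq i$ imply that $j \in D$.
By a \textit{smooth curve} in $\bB$, we mean a closed complex submanifold of dimension one.

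\begin{thm} \label{T:main}
Let $\preceq$ be a preorder on a non-empty, finite or countable set $I$.
Then there is a smooth curve in $\bB$ whose connected components $V_i$ are indexed by $I$, such that
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item if $j \preceq i$, then every function in $\Hinf$ which vanishes on $V_i$ also vanishes on $V_j$, and
\item if $D \subset I$ is hereditary, then $V_D = \bigcup_{i\in D} V_i$ is the zero set of a single multiplier.
\end{enumerate}
In particular, a union of components is a variety if and only if its index set is hereditary.
\end{thm}

\begin{proof}
We may assume that $I \subset \{1,2,\dots\}$. Call a family $p = (p_i)_{i \in I}$ in $\cO(\cB)$ \textit{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $p_i = 1$ for all but finitely many $i$,
\item the sets $Z^+(p_i)$ are pairwise disjoint,
\item $|p_i - 1| < 2^{-i}$ on $(1-2^{-i})\cB$ for each $i$, and
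\item $\big\| \prod_{i \in D} p_i^3 \big\|_M < 2$ for each hereditary set $D$.
\end{enumerate}
The constant family $1$ is admissible.
Let $\X$ be the closure of the set of admissible families in $\cO(\bB)^I$. This is a non-empty, completely metrizable space.

Every $p \in \X$ satisfies (A3) with a weak inequality. Hence $p_i \not\equiv 0$, and the sets $Z(p_i)$ form a locally finite family.
The product $P_D = \prod_{i\in D} p_i$ converges in $\cO(\bB)$, depends continuously on $p$, and has zero set $\bigcup_{i\in D} Z(p_i)$.
If $D$ is hereditary, then $P_D^3$ is a multiplier of norm at most $2$ by (A4).

For an admissible family, (A4) involves only finitely many different products.
So admissibility is preserved when finitely many $p_i$ are perturbed slightly in the multiplier norm.
By Lemma~\ref{L:transversal}, the set $\X_0$ of admissible families of transversal functions is dense in $\X$.

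Fix $i,j \in I$, $0<r<1$ and $\eta>0$. We claim that each of the following conditions holds on a dense open subset of $\X$.
\begin{enumerate}[label=(\alph*)]
\item $p_i$ and $dp_i$ have no common zero in $r\cB$; and if $j \ne i$, then neither do $p_i$ and $p_j$.
\item $Z(p_i)$ is not empty and $p_i$ is $r$-connected.
\item If $j \preceq i$ and $j \ne i$, then $\sigma_{Z(p_i)} < \eta$ on $Z(p_j) \cap r\cB$.
\end{enumerate}
Condition (a) is open, and it holds on $\X_0$.

For (b), take $p \in \X_0$ and let $K = \bigcup_{k \ne i} Z^+(p_k)$.
Then $K \cap \bS$ is a compact submanifold of $\bS$ of codimension two, so $\Omega = \bS \setminus K$ is connected.
Apply Proposition~\ref{P:chain} with $q = p_i$ and with $A$ a single point, and replace $p_i$ by $p_i b_\rho$.
The new families tend to $p$ as $\rho \to 1$. They satisfy (A1), and they satisfy (A4) because $b_\rho$ is contractive.
Since $b_\rho \to 1$ uniformly on $K$ and on compact subsets of $\bB$, they eventually satisfy (A2) and (A3).
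So they eventually lie in $\X$. By Lemma~\ref{L:stable} and Hurwitz's theorem, (b) holds in a neighbourhood of each of them.

Condition (c) is open. Indeed, suppose that it fails for families $p^{(k)} \to p$, at points $x_k$.
A cluster point $x$ of $(x_k)$ lies in $Z(p_j) \cap r\cB$, and $\sigma_{Z(p_i)}(x) \ge \eta$ by Lemma~\ref{L:usc}.
To prove density, take $p \in \X_0$, apply Proposition~\ref{P:shadow} with $q = p_j$, and replace $p_i$ by $p_i(1-f_n)$.
The new families tend to $p$, and for large $n$ they satisfy (c), (A1) and (A3).
The function $f_n$ vanishes on $Z^+(p_j)$, and tends to $0$ uniformly on $\bigcup_{k \ne i,j} Z^+(p_k)$.
So (A2) holds for large $n$. Finally, let $D$ be hereditary. If $i \notin D$, then the product in (A4) is unchanged.
If $i \in D$, then $j \in D$, and the product changes by
\[ \big( q^3 (1-f_n)^3 - q^3 \big) \prod_{k \in D \setminus \{j\}} p_k^3 .\]
This tends to $0$ in the multiplier norm. Thus (A4) also holds for large $n$, and the claim is proved.

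By the Baire category theorem, some $p \in \X$ satisfies (a), (b) and (c) for all $i$ and $j$ and all rational $r$ and $\eta$.
Put $V_i = Z(p_i)$. By (a) and (b), these sets are pairwise disjoint, non-empty, connected smooth curves.
They form a locally finite family, so they are the components of their union, which is a smooth curve.
Condition (c) shows that $\sigma_{V_i} = 0$ on $V_j$ when $j \preceq i$, and this is (1).
The multipliers $P_D^3$ give (2).
\end{proof}

This answers the question of Davidson, Ramsey and Shalit.

\begin{cor} \label{C:irreducible}
For each $N \in \{2,3,\dots,\aleph_0\}$, there is an irreducible variety $V$ in $\bB_2$ which is a smooth curve
with exactly $N$ connected components. Moreover, $\M_V$ is an integral domain.
\end{cor}

\begin{proof}
Let $I$ have $N$ elements, let $j \preceq i$ for all $i$ and $j$, and put $V = V_I$.
A multiplier which vanishes near some point of $V$, relative to $V$, vanishes on a component by the identity theorem.
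Hence it vanishes on $V$. Since $V$ is the zero set of a multiplier, it is irreducible.
If a product of two multipliers vanishes on $V$, then one of them vanishes on a component, and so it belongs to $J_V$.
Thus $\M_V = \M_2/J_V$ is an integral domain.
\end{proof}

Other preorders show that further parts of the classical theory fail.

\begin{eg}
Let $I = \{1,2\}$ with its usual order. The smooth variety $V = V_1 \cup V_2$ is not the union of a discrete set
and countably many irreducible varieties. For otherwise, one of these irreducible varieties would contain
uncountably many points of $V_2$. It would then contain $V_2$, and hence be equal to $V$.
But $V$ is not irreducible, because $V_1$ is a variety which is open in $V$.
\end{eg}

The only weak-$*$ closed prime ideals of $\M_1 = \Hinf(\bD)$ are $\{0\}$ and the kernels of point evaluations.
In two variables there is no such bound on the length of chains.

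\begin{cor}
Every countable partially ordered set is order isomorphic to a set of weak-$*$ closed prime ideals of $\M_2$.
So is the real line.
\end{cor}

\begin{proof}
Let $J_i$ be the ideal of multipliers vanishing on $V_i$. It is weak-$*$ closed, and it is prime because $V_i$ is a connected manifold.
By Theorem~\ref{T:main}, $J_i \subset J_j$ if and only if $j \preceq i$. Applying this to the reverse of the given order proves the first statement.
For the second, take $I = \bQ$ with its usual order. For real $t$, the intersection of the chain $\{J_i : i < -t\}$ is a weak-$*$ closed prime ideal.
Its zero set is $\bigcup_{i<-t} V_i$, so these ideals increase strictly with $t$.
\end{proof}

\begin{rem}
By the Henkin-Skoda theorem, each $V_i$ is the zero set of a function in the Nevanlinna class.
So $\Hinf$ cannot be replaced by this class in Theorem~\ref{T:main}(1).
Berndtsson's theorem \cite{Berndtsson} shows that every component of the varieties constructed in Corollary~\ref{C:irreducible} has infinite area.
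\end{rem}

\section{Local varieties} \label{S:local}

A smooth connected curve is determined by any small piece of it.
So the influence of a long curve can be reproduced, up to a small error, by finitely many points in a location of our choice.

\begin{lem} \label{L:finite}
Let $u \in \cO(\bB)$ be reduced with $Z(u)$ connected, and let $U$ be an open set which meets $Z(u)$.
Suppose that $\sigma_{Z(u)} < \eta$ on a compact set $K \subset \bB$.
Then there are arbitrarily small $\ep \in \bC$ for which $Z(u-\ep) \cap U$ contains a non-empty finite set $\Lambda$
with $\sigma_\Lambda < \eta$ on $K$.
\end{lem}

\begin{proof}
Choose $r_k$ increasing to $1$ such that $Z(u)$ meets $U \cap r_1\bB$.
By Sard's theorem and Lemma~\ref{L:stable}, there are regular values $\ep_k \to 0$ of $u$ such that
$u - \ep_k$ is $r_k$-connected and has a zero in $U \cap r_1\bB$.
Let $W_k$ be the component of the smooth curve $Z(u-\ep_k)$ which contains $Z(u-\ep_k) \cap r_k\cB$.

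Fix $k$, and choose distinct points $x_1,x_2,\dots$ in $W_k \cap U$ which converge in $W_k$.
By Montel's theorem and the identity theorem, $\sigma_{\{x_1,\dots,x_N\}}$ tends to $0$ uniformly on compact subsets of $W_k$ as $N \to \infty$.
So there is a non-empty finite set $\Lambda_k \subset W_k \cap U$ such that
\[ \sigma_{\Lambda_k} < 1/k \quad\text{on}\quad Z(u-\ep_k) \cap r_k\cB .\]
Suppose that $g_k$ lies in the unit ball of $\Hinf$ and vanishes on $\Lambda_k$.
Then by Hurwitz's theorem, every cluster point of $(g_k)$ vanishes on $Z(u)$, and so has modulus less than $\eta$ on $K$.
By Montel's theorem, $\sigma_{\Lambda_k} < \eta$ on $K$ for all large $k$.
\end{proof}

\begin{thm} \label{T:sequence}
Let $q$ be transversal, and let $\zeta \in \bS$. Then there is a sequence $\Lambda$ in $\bB$ converging to $\zeta$ such that
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item every function in $\Hinf$ which vanishes at all but finitely many points of $\Lambda$ vanishes on $Z(q)$, and
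\item $\Lambda \cup Z(q)$ is a variety.
\end{enumerate}
\end{thm}

\begin{proof}
Scale $q$ so that $\|q^3\|_M < 2$. Put $r_n = 1-2^{-n}$ and $K_n = Z(q) \cap r_n\cB$.
We will recursively construct functions $u_n \in \cO(\cB)$ and non-empty finite sets $\Lambda_n \subset Z(u_n)$,
within distance $1/n$ of $\zeta$, such that
\begin{enumerate}[label=(\roman*)]
\item $|u_n - 1| < 2^{-n}$ on $r_n\cB$,
\item $\| q^3 u_m^3 u_{m+1}^3 \cdots u_n^3 \|_M < 2$ for $1 \le m \le n$, and
\item $\sigma_{\Lambda_n} < 1/n$ on $K_n$.
\end{enumerate}

Suppose that $u_1,\dots,u_{n-1}$ have been chosen. Call $u \in \cO(\cB)$ a candidate if it satisfies (i) and (ii) in place of $u_n$,
and $\sigma_{Z(u)} < 1/n$ on $K_n$. By Proposition~\ref{P:shadow}, $1-f_k$ is a candidate for large $k$.
By Lemmas~\ref{L:transversal} and~\ref{L:usc}, there is a transversal candidate.
Apply Proposition~\ref{P:chain} to it, with $\Omega = \bS$ and $A = \{\zeta\}$.
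Multiplying by $b_\rho$ for $\rho$ close to $1$, we obtain a reduced candidate $u$ whose zero set is connected
and meets $U = \{ z : |z-\zeta| < 1/n \}$.
Now Lemma~\ref{L:finite} provides $\ep$ and $\Lambda_n$, where $\ep$ is so small that $u_n = u - \ep$ still satisfies (i) and (ii).

Let $\Lambda = \bigcup_n \Lambda_n$. Then (1) follows from (iii). By (i) and (ii), the function
$h_m = q^3 \prod_{n \ge m} u_n^3$ is a multiplier. It vanishes on $Z(q)$, and on $\Lambda_n$ for $n \ge m$.
Given a point $x \in \bB$ outside of $\Lambda \cup Z(q)$, choose $m$ with $|x| \le r_m$. Then $h_m(x) \ne 0$ by (i).
Multiply $h_m$ by a polynomial which vanishes on the finite set $\Lambda_1 \cup \dots \cup \Lambda_{m-1}$ but not at $x$.
The result vanishes on $\Lambda \cup Z(q)$ but not at $x$, which proves (2).
\end{proof}

\begin{cor}
There is a set $\Lambda \subset \bB_2$ which is not a variety, although every point of the closed ball
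has a neighbourhood in which $\Lambda$ coincides with a variety.
\end{cor}

\begin{proof}
Take $q = z_1$ and $\zeta = (1,0)$ in Theorem~\ref{T:sequence}. By (1), $\Lambda$ is not a variety.
Near $\zeta$, it coincides with the variety $\Lambda \cup Z(q)$.
Near any other point, it coincides with a finite set.
\end{proof}

\section{Characters over the sphere} \label{S:characters}

If $V$ is a Blaschke sequence in the disc, then its Blaschke product extends analytically across the circle
away from $\ol V$. Consequently $\pi(M(\M_V)) = \ol V$.
We finish by showing that in $\bB_2$, the only relation between the boundary parts of these two sets, apart from inclusion,
is the one imposed by the Shilov idempotent theorem.

We will use the corona theorem of Costea, Sawyer and Wick \cite{CSW}: if $h_1,\dots,h_k \in \M_2$ and
$\sum_i |h_i|$ is bounded below on $\bB$, then $h_1,\dots,h_k$ generate the unit ideal of $\M_2$.

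\begin{thm} \label{T:spectrum}
Let $E \subset F$ be compact subsets of $\bS$. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item There is a variety $V$ with $\ol V \cap \bS = E$ and $\pi(M(\M_V)) \cap \bS = F$.
\item There is a discrete variety with these properties.
\item Every connected component of $F$ meets $E$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). Assume (1), and suppose that some component of $F$ misses $E$.
By compactness, it lies in a relatively open and closed subset $F_0$ of $F$ which misses $E$.
By Theorem~\ref{T:DRS}, $\pi(M(\M_V)) = V \cup F$, and $F_0$ is open and closed in this set.
The Shilov idempotent theorem provides an idempotent in $\M_V$ whose Gelfand transform is the
characteristic function of the non-empty set $\pi^{-1}(F_0)$.
But this idempotent vanishes on $V$, so it is $0$. This contradiction proves (3).

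Now assume (3). If $F$ is empty, take $V = \{0\}$. Otherwise, choose points $\zeta_n \in E$ and $\lambda_n \in F$
such that $\zeta_n$ and $\lambda_n$ lie in the same component of $F$, every point of $E$ is a cluster point of $(\zeta_n)$,
and every point of $F$ is a cluster point of $(\lambda_n)$. Let
\[ F_n = \{ z \in \cB : \dist(z,F) < 1/n \} ,\]
and let $\Omega_n$ be the component of $F_n \cap \bS$ which contains $\zeta_n$ and $\lambda_n$.

Apply Proposition~\ref{P:chain} with $q=1$, $\Omega = \Omega_n$ and $A = \{\zeta_n,\lambda_n\}$.
Choose $\rho > 1-1/n$ such that $|b_\rho - 1| < 2^{-n}$ on $\cB \setminus F_n$, and put $y_n = \rho\lambda_n$.
Both $y_n$ and $\rho\zeta_n$ lie in $Z(b_\rho)$. So Lemma~\ref{L:finite}, with $K = \{y_n\}$, gives a small number $\ep$ and a
non-empty finite set $\Lambda_n \subset Z(b_\rho - \ep)$, within distance $1/n$ of $\zeta_n$, such that
\begin{equation} \label{E:yn}
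 \sigma_{\Lambda_n}(y_n) < 1/n .
\end{equation}
The multiplier $u_n = (b_\rho - \ep)/(1+|\ep|)$ is contractive and vanishes on $\Lambda_n$.
If $\ep$ is small enough, then $|u_n - 1| < 2^{-n}$ on $\cB \setminus F_n$.

Put $V = \bigcup_n \Lambda_n$. This set is closed and discrete in $\bB$, and $\ol V \cap \bS = E$.
Let $x \in \cB \setminus (V \cup F)$, and choose $m$ with $\dist(x,F) > 1/m$.
Let $P$ be a polynomial which vanishes on $\Lambda_1 \cup \dots \cup \Lambda_{m-1}$ but not at $x$. Then
\[ h = P \prod_{n \ge m} u_n \]
is a multiplier which vanishes on $V$, and $|h|$ is bounded below on the part of $\bB$ near $x$.
Taking $x \in \bB$ shows that $V$ is a variety.
If $x \in \bS \setminus F$, then the corona theorem shows that $h$, $z_1-x_1$ and $z_2-x_2$ generate the unit ideal of $\M_2$.
So no character of $\M_V$ lies over $x$.

Finally, let $\lambda \in F$, and choose a subsequence of $(y_n)$ which converges to $\lambda$.
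Any weak-$*$ cluster point of the corresponding point evaluations is a character of $\M_2$ lying over $\lambda$.
It annihilates $J_V$ by \eqref{E:yn}. So by Theorem~\ref{T:DRS}, it induces a character of $\M_V$.
Hence $\pi(M(\M_V)) \cap \bS = F$.
\end{proof}

A Blaschke sequence which converges to a single point is the zero set of a function in the disc algebra.
Taking $E$ to be a point and $F = \bS$ gives the opposite behaviour in two variables.

\begin{cor}
There is a variety $V$ in $\bB_2$, consisting of a sequence which converges to a single point of the sphere,
such that $\M_V$ has characters over every point of the sphere.
No non-zero function in the ball algebra vanishes on $V$.
\end{cor}

\begin{proof}
Let $V$ be the variety constructed in the previous proof. If $g$ is continuous on $\cB$, holomorphic on $\bB$ and vanishes on $V$,
then $g(y_n) \to 0$ by \eqref{E:yn}. Every point of $\bS$ is a cluster point of $(y_n)$, so $g=0$.
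\end{proof}

\end{document}
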